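# STRUCTURAL ZEROS OF GENERALIZED PRECISION MATRICES

Claude

*Autonomous unpublished manuscript*

Consider the inverse of the covariance matrix of a hierarchical family of monomials supported on the cliques of a graph. We determine which of its entries vanish for every Markov field on that graph. An entry does so exactly when its two monomials are separated by a *saturated* set of variables, that is, a set every function of which is a combination of the chosen monomials. This gives converses to the theorems of Loh and Wainwright on generalized covariance matrices.

**1. Introduction.** The graph of a Gaussian Markov field can be read from the zeros of its inverse covariance matrix; see, for instance, Lauritzen [5], Chapter 5. Many graph selection procedures rest on this fact, so one would like to know how much of it survives for other distributions.

The main result in this direction is due to Loh and Wainwright [6]. For discrete variables, they enlarge the covariance matrix by all interaction terms on the cliques of a triangulation of the graph. They prove that a block of the inverse vanishes unless its two index sets lie in a common clique, in which case it is generically nonzero. They deduce that no enlargement is needed for graphs with singleton separators. They also assert that the Gaussian procedures are generically inconsistent on other graphs, and illustrate the failure numerically on the four-cycle. To our knowledge, this assertion has not been proved. The broader question raised in [6], of when such inverses capture the graph and when they do not, has been answered only by sufficient conditions.

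This paper supplies the necessary and sufficient conditions, for discrete, continuous and mixed variables. We first treat a single entry, for an arbitrary graph and any hierarchical family of monomials supported on its cliques. We then allow any hierarchical family and prove two global statements. The entries indexed by vertices vanish on all missing edges only if the graph is chordal and the family spans the functions on each minimal separator. The block pattern of [6] occurs only if the family contains the cliques of a triangulation, so that its size is at least exponential in the treewidth. For families not supported on cliques, we do not give an entry-by-entry criterion on general graphs.

The difficulty is to show that an entry is *not* identically zero, since it is a ratio of determinants with many cancellations. We expand it at low density in an interpolation basis and find a term that occurs only once. Any competing term would produce a path decomposition of the graph, and hence a forbidden separator.

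Several related results should be mentioned. Helton, Lasserre and Putinar [4] determined the zeros for product measures. We use their formula in Lemma 3.3, and they too prove nonvanishing by isolating a term that cannot cancel. Zhou and Zhang [9] describe conditional independence of binary vectors through covariances of interaction terms. Marchetti and Wermuth [7, 8] found additional zeros for Ising models without external field, on cycles and on graphs assembled from cycles and edges. In the last section we determine these zeros on every graph.

**2. Notation and definitions.** Throughout, $G=(V,E)$ is a finite simple graph. For $U\subset V$, we write $G[U]$ for the induced subgraph and $G-U$ for $G[V\setminus U]$. A clique is any set of pairwise adjacent vertices, and a path may consist of a single vertex. For Menger's theorem and tree decompositions we refer to [2].

2.1. *Fields.* Each variable $x_v$ is either *discrete*, with values in $\{0,1,\dots,d_v\}$ where $d_v\ge1$, or *continuous*, with values in $\mathbb R$. In the second case we put $d_v=\infty$.

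A *field* is a probability measure with finite moments and a strictly positive density with respect to the product of counting and Lebesgue measures. It is a *Markov field* on $G$ if the density is a product of functions attached to cliques, and it is *pairwise* if vertices and edges suffice. For a Markov field, the variables in different components of $G-S$ are conditionally independent given $x_S$. Expectation is denoted by $\mathbf E$.

2.2. *Lower sets and saturated sets.* Multi-indices $\alpha\in\mathbb N^V$ are ordered coordinatewise. We write $e_v$ for the unit vectors, $|\alpha|=\sum_v\alpha_v$, and $\operatorname{supp}\alpha=\{v:\alpha_v>0\}$.

By a *lower set* we mean a finite set $\Lambda$ of multi-indices with $\alpha_v\le d_v$ that contains every $e_v$ and is closed under passing to smaller multi-indices. Let $P$ be the span of the monomials $x^\alpha$, $\alpha\in\Lambda$. For $U\subset V$, let $\Lambda_U$ consist of the elements of $\Lambda$ supported in $U$, and let $P_U$ be the corresponding span.

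A set $S\subset V$ is *saturated* if its variables are discrete and $\sum_{v\in S}d_ve_v\in\Lambda$. Equivalently, $P_S$ contains every function of $x_S$. The empty set is saturated, as is every subset of a saturated set.

We call $\Lambda$ *adapted* to $G$ if the support of each of its elements is a clique. Saturated sets are then cliques.

2.3. *The generalized precision matrix.* For any field, the matrix $M=(\mathbf E\,x^{\alpha+\beta})_{\alpha,\beta\in\Lambda}$ is positive definite. Our object is
$$K=M^{-1}.$$
Deleting the row and column of $K$ indexed by $0$ leaves the inverse of the covariance matrix of the nonconstant monomials. If $(f_i)$ is any basis of $P$, with Gram matrix $H$, then
$$\sum_{\alpha,\beta}K_{\alpha\beta}\,x^\alpha y^\beta=\sum_{i,j}(H^{-1})_{ij}f_i(x)f_j(y).\tag{2.1}$$
We denote by $K^U$ the inverse of the submatrix of $M$ indexed by $\Lambda_U$, extended by zeros to $\Lambda\times\Lambda$.

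When all variables are discrete, a simplicial complex $\Delta$ with vertex set $V$ defines the lower set
$$\Lambda(\Delta)=\{\alpha:\ \alpha_v\le d_v\text{ for all }v,\ \operatorname{supp}\alpha\in\Delta\}.$$
This is the setting of [6], where indicators of nonzero levels replace monomials. The monomials with a given support span the same space as the indicators with that support, so the vanishing of a block does not depend on this choice.

**3. Saturated separators.** We begin with a single entry.

DEFINITION 1. A pair $(\alpha,\beta)\in\Lambda\times\Lambda$ is a *structural zero* if $K_{\alpha\beta}=0$ for every Markov field on $G$. A set $S\subset V$ *separates* $\alpha$ and $\beta$ if the sets $\operatorname{supp}\alpha\setminus S$ and $\operatorname{supp}\beta\setminus S$ are nonempty and no path in $G-S$ joins them.

THEOREM 3.1. *Let $\Lambda$ be adapted to $G$, and let $\alpha,\beta\in\Lambda$. The following are equivalent:*

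(i) *$(\alpha,\beta)$ is a structural zero;*

(ii) *$K_{\alpha\beta}=0$ for every pairwise field on $G$;*

(iii) *some saturated set separates $\alpha$ and $\beta$.*

For discrete variables, $K_{\alpha\beta}$ is a rational function of the values of the factors in the density. So if (iii) fails, the entry is nonzero outside a proper algebraic set of parameters, both in the pairwise model and in the full Markov model.

EXAMPLE. Take five binary variables, with edges $12,23,34,41,35,45$. This graph has no cut vertex, so the ordinary inverse covariance matrix has no structural zero. Adding the monomial $x_3x_4$ saturates $\{3,4\}$, and the pattern becomes
$$
\begin{array}{c|cccccc}
 &x_1&x_2&x_3&x_4&x_5&x_3x_4\\ \hline
x_1&*&*&*&*&0&*\\
x_2&*&*&*&*&0&*\\
x_3&*&*&*&*&*&*\\
x_4&*&*&*&*&*&*\\
x_5&0&0&*&*&*&*\\
x_3x_4&*&*&*&*&*&*
\end{array}
$$
where the stars mark generically nonzero entries. Theorem 4.1 will show that no lower set reveals all four missing edges.

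The proof has three ingredients: a gluing formula, a computation for product measures, and a nonvanishing result for graphs that no saturated set disconnects.

3.1. *Gluing and products.* The first lemma is the counterpart of a familiar formula for Gaussian models [5]. It accounts for the zeros found in [6].

LEMMA 3.2. *Let $\Lambda$ be adapted to $G$. Suppose that $V=V_1\cup V_2$, that $S=V_1\cap V_2$ is saturated, and that no edge joins $V_1\setminus S$ to $V_2\setminus S$. Then, for every Markov field,*
$$K=K^{V_1}+K^{V_2}-K^S.\tag{3.1}$$

PROOF. Every clique lies in $V_1$ or in $V_2$, so $P=P_{V_1}+P_{V_2}$. For $f\in P$, the function $\mathbf E(f\mid x_S)$ belongs to $P_S$, and is therefore the orthogonal projection of $f$ on $P_S$. Thus, if $f_i\in P_{V_i}\ominus P_S$, conditional independence gives
$$\mathbf E(f_1f_2)=\mathbf E\big[\mathbf E(f_1\mid x_S)\,\mathbf E(f_2\mid x_S)\big]=0.$$
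Hence $P$ is the orthogonal sum of $P_S$, $P_{V_1}\ominus P_S$ and $P_{V_2}\ominus P_S$. Apply (2.1) to a union of orthonormal bases of these three spaces. □

*Reduction to discrete variables.* To construct a pairwise field with $K_{\alpha\beta}\neq0$, we may assume that all variables are discrete. Indeed, replace each continuous state space by $\{0,\dots,d\}$, with $d$ larger than every exponent in $\Lambda$. The saturated sets do not change.

Given a pairwise field for the discrete problem, extend its factors to real arguments by rounding to the nearest point of $\{0,\dots,d\}$. For each continuous variable, multiply by the sum of the normal densities with means $0,\dots,d$ and variance $\varepsilon$. After normalization this is a pairwise field, and its moments converge to the given ones as $\varepsilon\to0$. A nonzero entry of $K$ therefore stays nonzero for small $\varepsilon$. The construction takes product fields to product fields.

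LEMMA 3.3. *For any lower set $\Lambda$, if $\max(\alpha,\beta)\in\Lambda$, then $K_{\alpha\beta}\ne0$ for some product field.*

PROOF. Take discrete variables with the uniform distribution. The products $p_\gamma$, $\gamma\in\Lambda$, of the univariate orthonormal polynomials with positive leading coefficients form an orthonormal basis of $P$. Write $p_\gamma=\sum_{\alpha\le\gamma}\rho_{\gamma\alpha}x^\alpha$. As in [4], equation (3.5), formula (2.1) yields
$$K_{\alpha\beta}=\sum_{\gamma\in\Lambda,\ \gamma\ge\max(\alpha,\beta)}\rho_{\gamma\alpha}\rho_{\gamma\beta}.$$
The univariate polynomials have all their roots in $(0,d_v)$. So for $\alpha\le\gamma$, the coefficient $\rho_{\gamma\alpha}$ is nonzero and has sign $(-1)^{|\gamma|-|\alpha|}$. The sum is nonempty, and all its terms have sign $(-1)^{|\alpha|+|\beta|}$. □

3.2. *Graphs without a saturated separator.* Here is the main step. It does not require $\Lambda$ to be adapted.

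PROPOSITION 3.4. *Let $\Lambda$ be any lower set. Suppose that $V$ is not saturated and that $G-S$ is connected for every saturated $S$. Then, for all $\alpha,\beta\in\Lambda$, some pairwise field on $G$ has $K_{\alpha\beta}\ne0$.*

PROOF. We may assume that all variables are discrete. Put
$$\omega=(d_v)_{v\in V},\qquad \Omega=\{u\in\mathbb N^V:u\le\omega\},\qquad T(u)=\{v:u_v=d_v\}.$$
Then $\omega\notin\Lambda$, and $T(a)$ is saturated for every $a\in\Lambda$.

*An interpolation basis.* We use Newton interpolation on a lower set; compare [3]. Label the configurations by $\Omega$ through the bijection $\pi$ given by
$$\pi(u)_v=\begin{cases}u_v+1,&u_v<d_v,\\ 0,&u_v=d_v.\end{cases}$$
The polynomials
$$N_\gamma(x)=\prod_{v\in V}\prod_{j=1}^{\gamma_v}(x_v-j),\qquad\gamma\in\Lambda,$$
form a basis of $P$, and $N_\gamma(\pi(u))\neq0$ exactly when $\gamma\le u$. The matrix $(N_\gamma(\pi(a)))_{\gamma,a\in\Lambda}$ is thus invertible and triangular for the partial order, and so is its inverse. We obtain a basis
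$$L_a=\sum_{\gamma\in\Lambda,\ \gamma\ge a}c_{a\gamma}N_\gamma,\qquad c_{aa}\ne0,\tag{3.2}$$
with $L_a(\pi(b))=\delta_{ab}$ for $a,b\in\Lambda$.

Let $\ell_a(u)=L_a(\pi(u))$, which vanishes unless $a\le u$. Let $r_\alpha(a)$ be the coefficient of $x^\alpha$ in $L_a$.

Fix a linear form $\lambda$ with positive coefficients that is injective on $\Omega$. Let $a^*$ maximize $\lambda$ over $\{\gamma\in\Lambda:\gamma\ge\alpha\}$. Then $a^*$ is a maximal element of $\Lambda$, so $L_{a^*}$ is a nonzero multiple of $N_{a^*}$. The univariate factors of $N_{a^*}$ have positive roots, so every divisor of $x^{a^*}$ occurs in it. Therefore
$$r_\alpha(a^*)\ne0,\qquad \ell_{a^*}(\omega)\ne0.\tag{3.3}$$
If $r_\alpha(a)\ne0$, then by (3.2) some $\gamma\in\Lambda$ dominates both $a$ and $\alpha$. Hence
$$r_\alpha(a)\ne0\quad\Longrightarrow\quad\lambda(a)\le\lambda(a^*).\tag{3.4}$$
Define $b^*$ from $\beta$ in the same way, with the same $\lambda$. The analogues of (3.3) and (3.4) hold for it.

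*The expansion.* Introduce positive parameters $z_{vj}$, for $1\le j\le d_v$, and $y_e$, for $e\in E$. Give the configuration $\pi(u)$ the weight
$$w(u)=\prod_{v\in V}\prod_{j=1}^{u_v}z_{vj}\prod_{e\in E,\ e\subset T(u)}y_e .$$
Dividing by $Z=\sum_uw(u)$ gives a pairwise field. The Gram matrix of $(L_a)$ is $(D+R)/Z$, where
$$D=\operatorname{diag}(w(a))_{a\in\Lambda},\qquad R_{ab}=\sum_{u\in\Omega\setminus\Lambda}w(u)\,\ell_a(u)\,\ell_b(u).$$

If $a\le u$ and $a\ne u$, then $w(u)/w(a)$ is a nonconstant monomial. So the entries of $D^{-1}R$ are polynomials vanishing at the origin, and the series
$$(D+R)^{-1}=\sum_{k\ge0}(-D^{-1}R)^kD^{-1}$$
converges absolutely for small parameters. By (2.1),
$$\frac{K_{\alpha\beta}}Z=\sum(-1)^k\,r_\alpha(a_0)\,r_\beta(a_k)\prod_{i=1}^k\ell_{a_{i-1}}(u_i)\,\ell_{a_i}(u_i)\cdot\frac{w(u_1)\cdots w(u_k)}{w(a_0)\cdots w(a_k)}.\tag{3.5}$$
The sum runs over all $k\ge0$ and all *zigzags*
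$$a_0\le u_1\ge a_1\le\cdots\le u_k\ge a_k,\qquad a_i\in\Lambda,\quad u_i\in\Omega\setminus\Lambda .$$

After multiplication by $w(\omega)$, the right side of (3.5) is a convergent power series. It is therefore enough to find one nonzero coefficient. By (3.3), the zigzag $(a^*,\omega,b^*)$ contributes a nonzero multiple of
$$\frac{w(\omega)}{w(a^*)\,w(b^*)}.\tag{3.6}$$

*Uniqueness of this term.* Consider any zigzag with $r_\alpha(a_0)r_\beta(a_k)\ne0$ whose monomial is (3.6). We show that it is $(a^*,\omega,b^*)$.

For a parameter $\xi$, let $\chi_\xi(u)\in\{0,1\}$ be its exponent in $w(u)$. This is a nondecreasing function of $u$, with $\chi_\xi(\omega)=1$. Let $n_\xi$ be the number of maximal runs of ones in the sequence
$$\chi_\xi(a_0),\ \chi_\xi(u_1),\ \chi_\xi(a_1),\ \dots,\ \chi_\xi(u_k),\ \chi_\xi(a_k).$$
By monotonicity, a run can start only at $a_0$ or at some $u_i$, and
$$n_\xi=\chi_\xi(a_0)+\sum_{i=1}^k\big(\chi_\xi(u_i)-\chi_\xi(a_{i-1})\big).$$
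Comparing the exponents of $\xi$ in (3.5) and (3.6) gives
$$n_\xi-\chi_\xi(a_0)-\chi_\xi(a_k)=1-\chi_\xi(a^*)-\chi_\xi(b^*).\tag{3.7}$$

We claim that $n_\xi\ge1$ for every $\xi=z_{vj}$. Otherwise no term of the zigzag has $v$th coordinate $d_v$. The left side of (3.7) then vanishes for $z_{vd_v}$ and for each $y_e$ with $v\in e$. From the first of these equations, $v$ belongs to exactly one of $T(a^*)$ and $T(b^*)$, say $T(a^*)$. From the others, every edge at $v$ lies in $T(a^*)$. So $v$ is isolated in $G-S$ for the saturated set $S=T(a^*)\setminus\{v\}$. But $G-S$ has another vertex, since $T(a^*)\ne V$. This contradicts the hypothesis and proves the claim.

Summing (3.7) over $\xi=z_{v1},\dots,z_{vd_v}$, for each $v$, now gives $a_0+a_k\ge a^*+b^*$. Apply $\lambda$ and use (3.4). We get
$$a_0=a^*,\qquad a_k=b^*.$$
Then (3.7) says that $n_\xi=1$ for *every* parameter $\xi$. In particular $k\ge1$, since $k=0$ would force $a_0=\omega$.

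Thus every vertex and every edge lies in some $T(u_i)$. Moreover, each vertex belongs to consecutive terms of the sequence $T(a_0),T(u_1),\dots,T(a_k)$. For $0\le i\le k$, put
$$A_i=\bigcup_{j\le i}T(u_j),\qquad B_i=\bigcup_{j>i}T(u_j).$$
For $0<i<k$ we have $A_i\cup B_i=V$ and $A_i\cap B_i=T(a_i)$, and each edge lies in $A_i$ or in $B_i$. Since $G-T(a_i)$ is connected, $A_i=V$ or $B_i=V$. Also $B_0=A_k=V$.

Let $i$ be the least index with $A_i=V$. Then $B_{i-1}=V$. Each vertex therefore belongs to some $T(u_j)$ with $j\le i$ and to some $T(u_j)$ with $j\ge i$, and hence to $T(u_i)$. So $u_i=\omega$, and equality with (3.6) becomes
$$\prod_{j<i}\frac{w(u_j)}{w(a_j)}\ \prod_{j>i}\frac{w(u_j)}{w(a_{j-1})}=1,$$
where $j$ ranges over $1,\dots,k$. Every factor is a nonconstant monomial with nonnegative exponents. Hence there are no factors, $k=1$, and the zigzag is $(a^*,\omega,b^*)$. □

For continuous variables only the empty set is saturated. So on a connected graph there is no structural zero at all, whatever the lower set. Likewise, for binary variables on a $(d+1)$-connected graph, there is none when $\Lambda$ consists of the squarefree monomials of degree at most $d$.

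3.3. *Proof of Theorem* 3.1. Assume (iii), and let $S$ be the separating set. Since $\operatorname{supp}\alpha$ is a clique, it meets exactly one component $W$ of $G-S$. Apply Lemma 3.2 with $V_1=S\cup W$ and $V_2=V\setminus W$. As $\beta\notin\Lambda_{V_1}$ and $\alpha\notin\Lambda_{V_2}$, all three terms of (3.1) vanish at $(\alpha,\beta)$. This gives (i), and (i) clearly implies (ii).

Now suppose that (iii) fails. We construct a pairwise field with $K_{\alpha\beta}\ne0$, by induction on $|V|$ and for discrete variables. By Lemma 3.3, we may assume that $\max(\alpha,\beta)\notin\Lambda$. Then no saturated set contains both supports, and in particular $V$ is not saturated. By Proposition 3.4, we may also assume that $G-S$ is disconnected for some saturated $S$.

Each of the two supports meets at most one component of $G-S$, and at least one of them meets a component. Since $S$ does not separate $\alpha$ and $\beta$, there is a single component $W$ such that both supports lie in $U=S\cup W$. Note that $U\ne V$.

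No saturated $S'\subset U$ separates $\alpha$ and $\beta$ in $G[U]$. Indeed, if $S'$ contains neither support, then a path in $G-S'$ joins the two supports. Each excursion of this path outside $U$ starts and ends in the clique $S$, so it can be deleted or replaced by an edge.

By induction, some pairwise field on $G[U]$ has $K^U_{\alpha\beta}\ne0$. Extend it to $V$ by independent uniform variables, and apply Lemma 3.2 with $V_1=U$ and $V_2=V\setminus W$. One of the supports meets $W$, so the last two terms of (3.1) vanish at $(\alpha,\beta)$. Hence $K_{\alpha\beta}=K^U_{\alpha\beta}\ne0$. □

**4. Reading the graph.** Graph selection uses the entries of $K$ indexed by vertices. Say that $\Lambda$ *reveals* $G$ if $(e_s,e_t)$ is a structural zero for all distinct nonadjacent $s,t$. A *minimal separator* is a set that, for some pair of nonadjacent vertices, is minimal under inclusion among the sets separating them.

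THEOREM 4.1. *A lower set $\Lambda$ reveals $G$ if and only if $G$ is chordal, $\Lambda$ is adapted to $G$, and every minimal separator of $G$ is saturated. The same holds if only pairwise fields are considered.*

PROOF. Sufficiency follows from Theorem 3.1. Conversely, suppose that the entries in question vanish for all pairwise fields.

If $\Lambda$ were not adapted, it would contain $e_s+e_t$ for some nonadjacent $s\neq t$, contrary to Lemma 3.3. So Theorem 3.1 applies, and any two nonadjacent vertices are separated by a saturated set, which is a clique.

Suppose that $G$ has a chordless cycle of length at least four, and choose nonadjacent $s,t$ on it. A set separating them contains an interior vertex of each of the two arcs between them. These two vertices are not adjacent, so the set is not a clique. Hence $G$ is chordal.

In a chordal graph, every nonempty minimal separator $S$ is the intersection of two distinct maximal cliques $C$ and $C'$; see [1]. Since $C\cup C'$ is not a clique, there are nonadjacent vertices $s\in C\setminus S$ and $t\in C'\setminus S$. Both are adjacent to all of $S$. A saturated set separating them must therefore contain $S$, so $S$ is saturated. □

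Without interaction terms, we obtain the generic failure asserted in [6]. For binary variables, the next statement concerns the ordinary inverse covariance matrix.

COROLLARY 4.2. *Let all variables be discrete, and let $\Lambda$ consist of all $je_v$ with $0\le j\le d_v$. For $s\ne t$, the $(s,t)$ block of $K$ vanishes identically if and only if $s$ and $t$ are nonadjacent and lie on no common cycle. Otherwise all its entries are nonzero for generic parameters. In particular, $\Lambda$ reveals $G$ exactly when every maximal $2$-connected subgraph of $G$ is complete.*

PROOF. The saturated sets are those with at most one element. Apply Theorem 3.1 and Menger's theorem. □

**5. Triangulations.** A graph that is not chordal cannot be revealed. Theorem 1 of [6] provides a weaker conclusion for every graph. If $\Delta$ is the complex of cliques of a triangulation of $G$ and $\Lambda=\Lambda(\Delta)$, then
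$$K_{\alpha\beta}=0\quad\text{whenever}\quad\operatorname{supp}\alpha\cup\operatorname{supp}\beta\notin\Delta.\tag{5.1}$$
We show that this pattern cannot be obtained more cheaply.

THEOREM 5.1 (Triangulation theorem). *Let all variables be discrete, let $\Delta$ be any simplicial complex with vertex set $V$, and let $\Lambda=\Lambda(\Delta)$. If* (5.1) *holds for every pairwise field on $G$, then $\Delta$ contains all cliques of some triangulation of $G$. In particular, $|\Lambda|\ge2^{\operatorname{tw}(G)+1}$, where $\operatorname{tw}$ denotes the treewidth.*

PROOF. For a nonempty connected $W\subset V$, let $\partial W$ be the set of vertices outside $W$ with a neighbor in $W$. We first prove that
$$\partial W\in\Delta\quad\Longrightarrow\quad\partial W\cup\{v\}\in\Delta\ \text{ for some }v\in W.\tag{5.2}$$

Suppose that this fails, and put $S=\partial W$, which is then nonempty. For $\alpha\in\Lambda$ with support $S$, let $\varphi_\alpha=\sum_\beta K_{\alpha\beta}x^\beta$. For every $f\in P$, the number $\mathbf E(\varphi_\alpha f)$ is the coefficient of $x^\alpha$ in $f$. By (5.1), $\varphi_\alpha$ involves no variable of $W$.

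Fix $v\in W$, and put $g=\mathbf E(x_v\mid x_{V\setminus W})$. By the Markov property, $g$ depends only on $x_S$, so $g\in P_S$. Moreover,
$$\mathbf E(\varphi_\alpha g)=\mathbf E(\varphi_\alpha x_v)=0.$$
Thus every monomial of $g$ omits some variable of $S$. For every pairwise field we therefore have
$$\sum_{\epsilon\in\{0,1\}^S}(-1)^{|\epsilon|}g(\epsilon)=0.\tag{5.3}$$

Choose a neighbor $s'\in W$ of each $s\in S$. Consider the pairwise field proportional to
$$\delta^{\,q(x)}\,\eta^{x_v}\prod_{s\in S}2^{x_sx_{s'}},$$
where $\delta,\eta>0$. Here $q(x)$ counts the vertices of $W$ with value outside $\{0,1\}$, together with the edges of $G[W]$ whose endpoints disagree. As $\delta\to0$, the conditional law of $x_W$ concentrates on the constant configurations $0$ and $1$. Hence
$$g(\epsilon)\longrightarrow\frac{\eta\,2^{|\epsilon|}}{1+\eta\,2^{|\epsilon|}} .$$
The left side of (5.3) then tends to $(-1)^{|S|}\eta+O(\eta^2)$, which is nonzero for small $\eta$. This contradiction proves (5.2).

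Next we show, by induction on $|W|$, that if $\partial W\in\Delta$, then $G[W\cup\partial W]$ has a tree decomposition with bags in $\Delta$ whose root bag contains $\partial W$. Take as root the bag $B=\partial W\cup\{v\}$ given by (5.2). Every component $W'$ of $G[W\setminus\{v\}]$ satisfies $\partial W'\subset B$, so $\partial W'\in\Delta$. Attaching the root of its decomposition to $B$ completes the step.

Applied to the components of $G$, this gives a tree decomposition of $G$ with all bags in $\Delta$. Making each bag complete produces a triangulation, each clique of which lies in a bag. Finally, some bag has at least $\operatorname{tw}(G)+1$ vertices. □

**6. Two parametric models.** We finish with a model covered by Theorem 3.1 and a smaller one in which symmetry creates more zeros.

6.1. *Log-linear models.* Let the variables be discrete. The hierarchical log-linear model of a complex $\Delta$ consists of the densities proportional to
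$$\exp\sum_{0\ne\alpha\in\Lambda(\Delta)}\theta_\alpha x^\alpha .$$
Let $G$ be the graph formed by the edges of $\Delta$. The model consists of Markov fields on $G$ and contains all the pairwise ones.

The Jacobian of the map from $\theta$ to the moments $m_\beta=\mathbf E\,x^\beta$ is the covariance matrix, which is also the Fisher information. Hence $K_{\alpha\beta}=\partial\theta_\alpha/\partial m_\beta$, and this is the asymptotic covariance of the maximum likelihood estimates. Theorem 3.1 now reads as follows.

COROLLARY 6.1. *In any hierarchical log-linear model, the estimates $\hat\theta_\alpha$ and $\hat\theta_\beta$ are asymptotically uncorrelated for all parameter values if and only if a face of $\Delta$ separates $\alpha$ and $\beta$. Otherwise they are asymptotically correlated for almost all parameter values.*

6.2. *Ising models without external field.* Let $\sigma\in\{-1,1\}^V$ have a distribution proportional to $\exp\sum_{uv\in E}J_{uv}\sigma_u\sigma_v$, and let $\Sigma$ be its covariance matrix. Wermuth and Marchetti [8] showed that missing edges give zeros of $\Sigma^{-1}$ on their *hollow trees*, which are built from cycles and edges. The general rule is that of Corollary 4.2, with two separating vertices allowed in place of one.

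THEOREM 6.2. *For $s\ne t$, the entry $(\Sigma^{-1})_{st}$ vanishes for all couplings $J$ if and only if a set of at most two other vertices separates $s$ and $t$.*

PROOF. Let $|S|\le2$. By the symmetry $\sigma\mapsto-\sigma$, the conditional expectation of a linear form given $\sigma_S$ is an odd function of $\sigma_S$. An odd function of at most two signs is linear. The proof of Lemma 3.2 therefore applies to the spaces of linear forms. So (3.1) holds for the inverses of $\Sigma$ and its principal submatrices whenever $|S|\le2$. This proves sufficiency.

Suppose now that no such separating set exists. If $s$ and $t$ are adjacent, keep only the coupling $J_{st}\ne0$. Then $(\Sigma^{-1})_{st}=-\frac12\sinh2J_{st}\neq0$.

Otherwise, Menger's theorem gives three internally disjoint paths from $s$ to $t$. Set all couplings off these paths to zero, and discard the vertices off them, whose spins are now independent of the rest. Choose an interior vertex $c_i$ on the $i$th path. By (3.1), with $S=\{s,c_i\}$ or $S=\{c_i,t\}$, summing out the other interior vertices does not change the $(s,t)$ entry. It replaces each of the six segments by one edge, and the hyperbolic tangents of the couplings multiply along a segment. We may thus assume that the graph is $K_{2,3}$, with $\tanh J=\sqrt q$ on every edge, where $0<q<1$.

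In this model,
$$\rho:=\mathbf E\,\sigma_s\sigma_t=\frac{3q+q^3}{1+3q^2},\qquad \mathbf E(\sigma_{c_i}\mid\sigma_s,\sigma_t)=b(\sigma_s+\sigma_t),\qquad b=\frac{\sqrt q}{1+q}.$$
The three residuals $\sigma_{c_i}-b(\sigma_s+\sigma_t)$ are orthogonal to each other and to $\sigma_s,\sigma_t$. Their common variance is
$$\kappa=1-2b^2(1+\rho)=\frac{(1-q)^2}{1+3q^2}.$$
Applying (2.1) to the basis formed by $\sigma_s$, $\sigma_t$ and these residuals, we obtain
$$(\Sigma^{-1})_{st}=-\frac{\rho}{1-\rho^2}+\frac{3b^2}{\kappa}=-\frac{4q^3(1+3q^2)}{(1-q^2)^3}\ne0 .\qquad\square$$

Consequently, $\Sigma^{-1}$ vanishes on all missing edges, for all couplings, exactly when no two nonadjacent vertices are joined by three internally disjoint paths.
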